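# Non-uniform Rademacher Bounds by Replacing One Summand at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo Rademacher averages certify, from a sample alone, that many empirical means are all close to their expectations. They are the basis of SILVAN, the algorithm of Pellegrina and Vandin for approximating betweenness centralities. The proof of SILVAN's main theorem imports three concentration inequalities from the entropy method, among them Bousquet's form of Talagrand's inequality. We give a short, self-contained proof of the same theorem, with the same constants. All three concentration bounds follow from one application of Jensen's inequality, together with a few lines about a single summand. The proof uses no entropy, logarithmic Sobolev inequality or differential inequality. We also derive SILVAN's bound on the sample size from a weighted union bound.

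## 1 Introduction

Many sampling algorithms estimate a large number of expectations from one sample, and must decide when the sample is large enough. A typical example is the approximation of betweenness centrality, with one expectation for each node of a graph [3, 7, 20].

SILVAN [18] makes this decision by grouping the estimators according to their variance and bounding the largest error in each group. Its main theorem [18, Theorem 4.2] expresses this bound through the Monte Carlo Empirical Rademacher Average (MCERA). The constants matter, since they determine when the algorithm stops.

The proof in [18] is brief because its difficulty lies in three imported results:

1. Bousquet's inequality [6];
2. a lower tail bound for self-bounding functions [5, 14];
3. a concentration inequality on the hypercube [5, Theorem 5.3].

These belong to the entropy method. One proves that entropy is subadditive, derives a suitable logarithmic Sobolev inequality, turns it into a differential inequality for the moment generating function, and integrates. A complete proof of SILVAN's theorem along these lines carries out the last steps three times.

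**Our contributions.** We show that none of this machinery is needed.

- We prove SILVAN's main theorem at full strength, without citing any concentration result (Section 4.1). A replacement lemma reduces each of the three bounds to a statement about one summand. The key step absorbs the error term of that statement by *rescaling the summand*. In particular, we obtain Bousquet's inequality for bounded functions, with its exact constants, in about ten lines.
- We give a one-paragraph proof of SILVAN's other principal result, the bound on the number of samples, which avoids the knapsack relaxation used in [18] (Section 4.2).

The statements are all known. Our contribution is their proofs.

## 2 Related work

We first review the bounds we reprove, and then the techniques closest to ours.

Monte Carlo estimation of Rademacher averages goes back to Bartlett and Mendelson [1]. It was combined with variance-dependent tail bounds in MCRapper [17] and BAVARIAN [7]. SILVAN [18] added the partition by variance and a sub-Gaussian bound for the MCERA. We keep its final assembly, a union bound over four events for each group. Later work on centrality maximization [16] likewise imports Bousquet's inequality and the self-bounding bound. We know of no proof of the theorem that avoids them.

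Concentration for suprema of empirical processes is due to Talagrand [22]. Ledoux [9] introduced the entropy method for this problem, and Massart [12], Rio [19] and Bousquet [6] successively sharpened the constants. Ledoux [10] gives a streamlined account that does not seek sharp constants. Boucheron, Lugosi and Massart [4] applied the method to empirical Rademacher averages. Panchenko [15] and Marchina [11] obtain inequalities of a different form, using the convex distance inequality and martingales, respectively.

The closest technique to ours is infimum convolution, introduced by Maurey [13], developed by Bobkov and Götze [2], and applied to suprema of sums by Samson [21]. Our Lemma 4.1 is the tensorization step of that approach, written as a Lindeberg-type replacement, and we claim no novelty for it. We borrow two further ideas:

- The quadratic correction in the proof of Proposition 4.2(c) comes from the same approach, and resembles the compensated process of Klein and Rio [8].
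- Inequality (7) is the standard estimate behind the variance factor of Rio and Bousquet (see [5, Chapter 11]).

What we have not found in earlier work is the rescaling step in Proposition 4.2(a) and (b), which takes the place of the differential inequalities.

Finally, a union bound with a separate confidence for each node is used by KADABRA [3]. In Section 4.2 we take the weights proportional to the true centralities.

## 3 Preliminaries

This section fixes the notation and lists the elementary facts we use.

### 3.1 Rademacher Averages

As in [18], let $\gamma$ be a distribution on a finite domain $\mathcal X$, and let $\mathcal F$ be a nonempty family of functions $\mathcal X\to[0,1]$. The sample $\mathcal S=(s_1,\dots,s_m)$ is drawn i.i.d. from $\gamma$. Write $\mu_{\mathcal S}(f)=\frac1m\sum_i f(s_i)$ and $\mu_\gamma(f)=\mathbb E f(s_1)$. The *supremum deviation* and the *empirical wimpy variance* are

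$$\mathsf D(\mathcal F,\mathcal S)=\sup_{f\in\mathcal F}|\mu_{\mathcal S}(f)-\mu_\gamma(f)|,\qquad w_{\mathcal F}(\mathcal S)=\sup_{f\in\mathcal F}\frac1m\sum_{i=1}^m f(s_i)^2 .$$

For a vector $\sigma$ of $m$ independent uniform signs, independent of $\mathcal S$, put

$$T(\sigma)=\sup_{f\in\mathcal F}\sum_{i=1}^m\sigma_i f(s_i),\qquad \hat r=\mathbb E_\sigma T(\sigma),\qquad r=\mathbb E_{\mathcal S}\,\hat r .$$

Thus $\hat r/m\ge0$ is the empirical Rademacher average. If $\boldsymbol\sigma$ consists of $c$ independent sign vectors $\sigma^1,\dots,\sigma^c$, the *$c$-MCERA* is

$$\hat{\mathsf R}^c_m(\mathcal F,\mathcal S,\boldsymbol\sigma)=\frac1{cm}\sum_{k=1}^c T(\sigma^k).$$

Let $Z$ denote either of the two variables $Z^\pm=\sup_{f}\pm\sum_i(f(s_i)-\mu_\gamma(f))$, so that $m\,\mathsf D(\mathcal F,\mathcal S)=\max\{Z^+,Z^-\}$. With an independent copy $(s_i')$ of the sample, the usual symmetrization gives

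$$0\le \mathbb EZ\le \mathbb E\sup_f\sum_i\big(f(s_i)-f(s_i')\big)=\mathbb E\sup_f\sum_i\sigma_i\big(f(s_i)-f(s_i')\big)\le 2r. \tag{1}$$

The first two inequalities are Jensen's. The equality holds because exchanging $s_i$ and $s_i'$ preserves the joint law.

### 3.2 Elementary Inequalities

For $\lambda>0$ let $\phi(\lambda)=e^\lambda-1-\lambda$ and $\theta(\lambda)=1-e^{-\lambda}$. Then $\lambda-\lambda^2/2\le\theta(\lambda)\le\lambda$. Since $k!\ge2\cdot3^{k-2}$ for $k \ge 2$, we also have $\phi(\lambda)\le\frac{\lambda^2}{2(1-\lambda/3)}$ for $\lambda<3$. The power series and the convexity of the exponential give, respectively,

$$e^{\lambda u}\le1+\lambda u+\phi(\lambda)u^2\quad(|u|\le1),\qquad e^{-\lambda u}\le1-\theta(\lambda)u\quad(0\le u\le1). \tag{2}$$

Let $A,B\ge0$ and $L>0$. If $\ln\mathbb Ee^{\lambda X}\le\frac{A\lambda^2}{2(1-B\lambda)}$ whenever $\lambda>0$ and $B\lambda<1$, then

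$$\Pr\big(X>\sqrt{2AL}+BL\big)\le e^{-L}. \tag{3}$$

This is Markov's inequality for $e^{\lambda X}$ with $1/\lambda=B+\sqrt{A/(2L)}$. The case $A=0$ follows by letting $A\downarrow0$.

Finally, for $x,y\ge0$, solving a quadratic in $\sqrt x$ shows that

$$x\le y+\sqrt{2Lx}\quad\Longrightarrow\quad x\le y+L+\sqrt{L^2+2Ly}. \tag{4}$$

## 4 The Guarantees of SILVAN from First Principles

Section 4.1 presents the replacement argument and the main theorem, and Section 4.2 treats the number of samples. Complete proofs are in the Appendix.

### 4.1 Non-uniform Bounds via Replacement

The idea is to compare an *exponential moment* of a supremum with the *ordinary expectation* of a slightly different supremum. Such a comparison can be checked one variable at a time.

**Lemma 4.1.** *Let $Y_1,\dots,Y_m,Y_1',\dots,Y_m'$ be independent bounded random vectors in $\mathbb R^d$, let $H:(\mathbb R^d)^m\to\mathbb R$ be continuous, and let $\beta\in\mathbb R$. Suppose that for every $i$, and every function $G$ obtained from $H$ by fixing all arguments except the $i$-th,*

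$$\ln\mathbb E\,e^{G(Y_i)}\le\beta+\mathbb E\,G(Y_i'). \tag{5}$$

*Then $\ln\mathbb E\,e^{H(Y_1,\dots,Y_m)}\le m\beta+\mathbb E\,H(Y_1',\dots,Y_m')$.*

The freedom to choose $Y_i'$ is what makes the lemma useful. For one summand of $\lambda Z$, expanding the exponential leaves two error terms: a variance, and a multiple of the expected increment of the supremum. The first goes into $\beta$. The second disappears if we enlarge the scale of the summand from $\lambda$ to $\lambda+2\phi(\lambda)$. After $m$ replacements the whole sum has been rescaled, so the right-hand side involves only $\mathbb EZ$.

This gives part (a) below. Part (b) follows by shrinking the summands instead, and part (c) by shifting them.

**Proposition 4.2.** *Let $\nu=\sup_{f\in\mathcal F}\operatorname{Var}(f)$. For every $\lambda>0$:*

*(a) $\ \ln\mathbb E\,e^{\lambda(Z-\mathbb EZ)}\le\phi(\lambda)\,(m\nu+2\,\mathbb EZ)$;*

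*(b) $\ \ln\mathbb E\,e^{\lambda(r-\hat r)}\le\lambda^2r/2$;*

*(c) $\ \ln\mathbb E_\sigma\,e^{\lambda(\hat r-T(\sigma))}\le\lambda^2m\,w_{\mathcal F}(\mathcal S)$ for every fixed $\mathcal S$.*

These are the moment forms of Bousquet's inequality, of the self-bounding bound, and of [18, Theorem 4.1]. Markov's inequality and a union bound then give the main theorem.

**Theorem 4.3** ([18, Theorem 4.2])**.** *Let $\mathcal F=\bigcup_{j=1}^t\mathcal F_j$, where the families $\mathcal F_j$ are fixed before $\mathcal S$ is drawn, and let $\nu_{\mathcal F_j}\ge\sup_{f\in\mathcal F_j}\operatorname{Var}(f)$. Given $\delta\in(0,1)$, put $L=\ln(4t/\delta)$ and*

$$\begin{aligned}
\tilde{\mathsf R}_j&=\hat{\mathsf R}^c_m(\mathcal F_j,\mathcal S,\boldsymbol\sigma)+\sqrt{\frac{4\,w_{\mathcal F_j}(\mathcal S)\,L}{cm}},\\
\mathsf R_j&=\tilde{\mathsf R}_j+\frac Lm+\sqrt{\Big(\frac Lm\Big)^2+\frac{2L\,\tilde{\mathsf R}_j}{m}},\\
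\varepsilon_{\mathcal F_j}&=2\mathsf R_j+\sqrt{\frac{2L\,(\nu_{\mathcal F_j}+4\mathsf R_j)}{m}}+\frac L{3m}.
\end{aligned}$$

*Then, with probability at least $1-\delta$ over $\mathcal S$ and $\boldsymbol\sigma$, these quantities are well defined and $\mathsf D(\mathcal F_j,\mathcal S)\le\varepsilon_{\mathcal F_j}$ for every $j$.*

SILVAN estimates the values $\nu_{\mathcal F_j}$ from the sample. The bound it uses, derived in [18] from a self-bounding property, only requires looking at one function in each group.

**Proposition 4.4** ([18, Proposition 4.3])**.** *Put $L=\ln(t/\delta)$. With probability at least $1-\delta$, every $j$ satisfies*

$$\sup_{f\in\mathcal F_j}\operatorname{Var}(f)\le w_{\mathcal F_j}(\mathcal S)+\frac Lm+\sqrt{\Big(\frac Lm\Big)^2+\frac{2L\,w_{\mathcal F_j}(\mathcal S)}m}.$$

### 4.2 A Sufficient Number of Samples

Now let $\mathcal F=\{f_v:v\in V\}$ and $b(v)=\mu_\gamma(f_v)$. In the application, $b(v)$ is the betweenness centrality of the node $v$, and $\sum_v b(v)$ is the expected number of internal nodes of a sampled shortest path. Since this sum is typically small, each node can be allowed a failure probability proportional to $b(v)$. These weights appear only in the analysis, so the algorithm need not know them.

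**Theorem 4.5** ([18, Section 4.3.1])**.** *Let $\varepsilon,\delta\in(0,1)$, $\hat\nu\in(0,1/4]$ and $\rho>0$. Suppose that $\max_v\operatorname{Var}(f_v)\le\hat\nu$ and $\sum_vb(v)\le\rho$. Put $g(x)=x(1-x)$, $h(x)=(1+x)\ln(1+x)-x$ and $\psi(x)=g(x)\,h(\varepsilon/g(x))$. Let $\hat x=\min\{\hat x_1,\hat x_2\}$, where*

$$\hat x_1=\inf\Big\{x:\ \tfrac12-\sqrt{\tfrac\varepsilon3-\tfrac{\varepsilon^2}9}\le x\le\tfrac12,\ \ \psi(x)\le2\varepsilon^2\Big\},\qquad \hat x_2=\tfrac12-\sqrt{\tfrac14-\hat\nu}.$$

*Then $\mathsf D(\mathcal F,\mathcal S)\le\varepsilon$ with probability at least $1-\delta$, provided that*

$$m\ge\sup_{0<x\le\hat x}\frac{\ln\big(2\rho/(x\delta)\big)}{\psi(x)}. \tag{6}$$

## 5 Conclusions

We proved the main theorem of SILVAN, with unchanged constants, from Jensen's and Markov's inequalities and three computations on a single summand. The argument does not use the graph structure, and it applies equally to countable families of measurable functions on any domain. It can therefore replace the entropy method in other analyses that rely on the same inequalities, such as [16].

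A natural question is whether other choices of $Y_i'$ in Lemma 4.1 give sharper stopping rules, for instance by controlling the deviation and the MCERA in a single exponential moment.

## References

[1] P. L. Bartlett and S. Mendelson. Rademacher and Gaussian complexities: risk bounds and structural results. *J. Mach. Learn. Res.* 3 (2002), 463–482.

[2] S. G. Bobkov and F. Götze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. *J. Funct. Anal.* 163 (1999), 1–28.

[3] M. Borassi and E. Natale. KADABRA is an adaptive algorithm for betweenness via random approximation. *ACM J. Exp. Algorithmics* 24 (2019).

[4] S. Boucheron, G. Lugosi and P. Massart. Concentration inequalities using the entropy method. *Ann. Probab.* 31 (2003), 1583–1614.

[5] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities: A Nonasymptotic Theory of Independence.* Oxford University Press, 2013.

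[6] O. Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Acad. Sci. Paris, Ser. I* 334 (2002), 495–500.

[7] C. Cousins, C. Wohlgemuth and M. Riondato. Bavarian: betweenness centrality approximation with variance-aware Rademacher averages. *KDD* 2021, 196–206.

[8] T. Klein and E. Rio. Concentration around the mean for maxima of empirical processes. *Ann. Probab.* 33 (2005). arXiv:math/0506594.

[9] M. Ledoux. On Talagrand's deviation inequalities for product measures. *ESAIM Probab. Statist.* 1 (1996), 63–87.

[10] M. Ledoux. Four Talagrand inequalities under the same umbrella. arXiv:1909.00363, 2019.

[11] A. Marchina. Concentration inequalities for suprema of unbounded empirical processes. *Ann. H. Lebesgue* 4 (2021), 831–861.

[12] P. Massart. About the constants in Talagrand's concentration inequalities for empirical processes. *Ann. Probab.* 28 (2000), 863–884.

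[13] B. Maurey. Some deviation inequalities. *Geom. Funct. Anal.* 1 (1991), 188–197.

[14] L. Oneto, A. Ghio, D. Anguita and S. Ridella. An improved analysis of the Rademacher data-dependent bound using its self bounding property. *Neural Networks* 44 (2013), 107–111.

[15] D. Panchenko. Symmetrization approach to concentration inequalities for empirical processes. *Ann. Probab.* 31 (2003), 2068–2081.

[16] L. Pellegrina. Efficient centrality maximization with Rademacher averages. arXiv:2306.03651, 2023.

[17] L. Pellegrina, C. Cousins, F. Vandin and M. Riondato. MCRapper: Monte-Carlo Rademacher averages for poset families and approximate pattern mining. *KDD* 2020, 2165–2174.

[18] L. Pellegrina and F. Vandin. SILVAN: estimating betweenness centralities with progressive sampling and non-uniform Rademacher bounds. arXiv:2106.03462. Our numbering refers to the arXiv version.

[19] E. Rio. Une inégalité de Bennett pour les maxima de processus empiriques. *Ann. Inst. H. Poincaré Probab. Statist.* 38 (2002), 1053–1057.

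[20] M. Riondato and E. Upfal. ABRA: approximating betweenness centrality in static and dynamic graphs with Rademacher averages. *ACM Trans. Knowl. Discov. Data* 12 (2018), article 61.

[21] P.-M. Samson. Infimum-convolution description of concentration properties of product probability measures, with applications. *Ann. Inst. H. Poincaré Probab. Statist.* 43 (2007), 321–338.

[22] M. Talagrand. New concentration inequalities in product spaces. *Invent. Math.* 126 (1996), 505–563.

## A Appendix

### A.1 Proofs of Section 4.1

**Proof of Lemma 4.1.** Let $H_i$ be the expectation of $H(Y_1,\dots,Y_i,Y_{i+1}',\dots,Y_m')$ over the primed variables. With $G(y)=H(Y_1,\dots,Y_{i-1},y,Y_{i+1}',\dots,Y_m')$, we have

$$H_i-H_{i-1}=\mathbb E_{Y'_{i+1},\dots,Y'_m}\big[G(Y_i)-\mathbb E_{Y_i'}G(Y_i')\big].$$

Jensen's inequality and (5) give $\mathbb E_{Y_i}e^{H_i-H_{i-1}}\le e^\beta$. Hence $\mathbb Ee^{H_i}\le e^\beta\,\mathbb Ee^{H_{i-1}}$, and so $\mathbb Ee^{H_m}\le e^{m\beta+H_0}$. ∎

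We now apply the lemma three times.

**Proof of Proposition 4.2.** We may assume that $\mathcal F$ is finite. Indeed, $\mathcal F\subseteq[0,1]^{\mathcal X}$ has increasing finite subfamilies with dense union, and all three inequalities pass to the limit by bounded convergence.

For $y\in\mathbb R^{\mathcal F}$ write $M(y)=\max_fy(f)$, and let $x_i=(f(s_i))_{f\in\mathcal F}$. Primes denote independent copies. Note that (5) depends only on the laws of $Y_i$ and $Y_i'$, and is unchanged when a constant is added to $G$.

*(a)* Let $\xi_i=\pm(x_i-\mathbb Ex_i)$, with the sign for which $Z=M(\sum_i\xi_i)$. Put $\kappa=\lambda+2\phi(\lambda)$ and take

$$H=M\Big(\sum_iy_i\Big),\qquad Y_i=\lambda\xi_i,\qquad Y_i'=\kappa\xi_i',\qquad\beta=\phi(\lambda)\nu .$$

Here $G(y)=M(a+y)$ for a fixed vector $a$. After adding a constant, we may assume that $a\le0$ and $a(f_0)=0$ for some $f_0$.

Put $u=M(a/\lambda+\xi_i)$ and $\eta=\xi_i(f_0)$, so that $G(Y_i)=\lambda u$ and $-1\le\eta\le u\le1$. Then $u^2-\eta^2=(u+\eta)(u-\eta)\le2(u-\eta)$. Since $\mathbb E\eta=0$ and $\mathbb E\eta^2\le\nu$, we get

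$$\mathbb Eu^2\le\nu+2\,\mathbb Eu. \tag{7}$$

By (2), (7) and $\ln(1+y)\le y$,

$$\ln\mathbb Ee^{\lambda u}\le\lambda\,\mathbb Eu+\phi(\lambda)\,\mathbb Eu^2\le\beta+\kappa\,\mathbb Eu .$$

Because $a\le0$ and $\kappa\ge\lambda$,

$$\kappa u=M\big(\tfrac\kappa\lambda a+\kappa\xi_i\big)\le M(a+\kappa\xi_i)=G(\kappa\xi_i).$$

This proves (5). The lemma gives $\ln\mathbb Ee^{\lambda Z}\le m\phi(\lambda)\nu+\kappa\,\mathbb EZ$, which is (a).

*(b)* Write $\theta=\theta(\lambda)$ and take

$$H=-\mathbb E_\sigma M\Big(\sum_i\sigma_iy_i\Big),\qquad Y_i=\lambda x_i,\qquad Y_i'=\theta x_i',\qquad\beta=0 .$$

The function $K=-G$ is convex, even, and $1$-Lipschitz for the maximum norm. After adding a constant we may assume that $K(0)=0$. Then $K\ge0$, so $u=K(\lambda x_i)/\lambda$ lies in $[0,1]$. Since $0<\theta\le\lambda$, convexity gives $K(\theta x_i)\le\theta u$. By (2),

$$\ln\mathbb Ee^{-\lambda u}\le-\theta\,\mathbb Eu\le-\mathbb EK(\theta x_i),$$

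which is (5). The lemma gives $\ln\mathbb Ee^{-\lambda\hat r}\le-\theta r\le-\lambda r+\lambda^2r/2$, which is (b).

*(c)* Fix $\mathcal S$ and put $z_i=\lambda x_i\ge0$. With squares taken coordinatewise, take

$$H=-M\Big(\sum_iy_i\Big),\qquad Y_i=\sigma_iz_i+z_i^2,\qquad Y_i'=\sigma_i'z_i,\qquad\beta=0 .$$

Here $G(y)=-M(a+y)$ for a fixed vector $a$. Write $z=z_i$, let $f_0$ maximize $a+z$, and put

$$\zeta=z(f_0),\qquad p=M(a+z)+\zeta^2,\qquad q=\max\{M(a-z),\ p-2\zeta\}.$$

Evaluating at $f_0$, and using $z^2\ge0$, shows that $M(a+z+z^2)\ge p$ and $M(a-z+z^2)\ge q$. Since $z\ge0$, we also have $0\le p-q\le2\zeta$. As $\ln\cosh\zeta\le\zeta^2/2$,

$$\ln\mathbb Ee^{G(Y_i)}\le\ln\frac{e^{-p}+e^{-q}}2=-\frac{p+q}2+\ln\cosh\frac{p-q}2\le-\frac{(p-\zeta^2)+q}2\le-\frac{M(a+z)+M(a-z)}2 .$$

The last expression is $\mathbb EG(Y_i')$, so (5) holds. The lemma gives $\ln\mathbb Ee^{-M(\sum_iY_i)}\le-\lambda\hat r$. Since $M(\sum_iY_i)\le\lambda T(\sigma)+\lambda^2m\,w_{\mathcal F}(\mathcal S)$, part (c) follows. ∎

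It remains to turn the moment bounds into tail bounds.

**Proof of Theorem 4.3.** Fix $j$, and let $Z^\pm,T,\hat r,r,\nu$ refer to the family $\mathcal F_j$. By (3), each of the following four inequalities fails with probability at most $e^{-L}=\delta/(4t)$:

$$\begin{aligned}
\sum_{k=1}^c\big(\hat r-T(\sigma^k)\big)&\le\sqrt{4cm\,w_{\mathcal F_j}(\mathcal S)\,L},\\
r-\hat r&\le\sqrt{2Lr},\\
Z^\pm&\le\mathbb EZ^\pm+\sqrt{2L(m\nu+2\,\mathbb EZ^\pm)}+L/3 .
\end{aligned}$$

For the first, condition on $\mathcal S$ and add Proposition 4.2(c) over the $c$ independent sign vectors, so that $A=2cm\,w_{\mathcal F_j}(\mathcal S)$ and $B=0$. The second uses part (b), with $A=r$ and $B=0$. The last two use part (a), with $A=m\nu+2\,\mathbb EZ^\pm$ and $B=1/3$.

Suppose that all four hold. The first gives $0\le\hat r\le m\tilde{\mathsf R}_j$, so all square roots in the statement are defined. The second and (4) then give $r\le m\mathsf R_j$, and hence $\mathbb EZ^\pm\le2m\mathsf R_j$ by (1). The last two now give $Z^\pm\le m\,\varepsilon_{\mathcal F_j}$, that is, $\mathsf D(\mathcal F_j,\mathcal S)\le\varepsilon_{\mathcal F_j}$. A union bound over the $4t$ inequalities completes the proof. ∎

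**Proof of Proposition 4.4.** Fix $j$, and let $f_0$ maximize $\mu_\gamma(f^2)$ over the closure of $\mathcal F_j$, which is compact. Put $x=m\mu_\gamma(f_0^2)$ and $y=\sum_if_0(s_i)^2$. Then $m\sup_{f\in\mathcal F_j}\operatorname{Var}(f)\le x$ and $y\le m\,w_{\mathcal F_j}(\mathcal S)$.

By (2) and independence, $\ln\mathbb Ee^{\lambda(x-y)}\le(\lambda-\theta(\lambda))x\le\lambda^2x/2$. By (3), $x\le y+\sqrt{2Lx}$ except with probability at most $\delta/t$. Now apply (4) and a union bound over $j$. ∎

### A.2 Proofs of Section 4.2

Here we use two classical bounds for a single function $f$ with values in $[0,1]$ [5, Chapter 2]. The probability that $|\mu_{\mathcal S}(f)-\mu_\gamma(f)|>\varepsilon$ is at most $2e^{-2m\varepsilon^2}$ (Hoeffding). It is also at most $2e^{-my\,h(\varepsilon/y)}$ for every $y>0$ with $y\ge\operatorname{Var}(f)$ (Bennett).

**Proof of Theorem 4.5.** The set defining $\hat x_1$ is a compact subset of $(0,1/2]$. It contains $1/2$ because $h(y)\le y^2/2$. Hence $\hat x>0$ and $\psi(\hat x_1)\le2\varepsilon^2$.

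Let $P_v=\Pr(|\mu_{\mathcal S}(f_v)-b(v)|>\varepsilon)$. If $b(v)=0$, then $P_v=0$. Otherwise put $x=\min\{b(v),\hat x_1,\hat x_2\}$. In each case $P_v\le2e^{-m\psi(x)}$:

- if $x=b(v)$, by Bennett's inequality, since $f_v^2\le f_v$ gives $\operatorname{Var}(f_v)\le g(b(v))$;
- if $x=\hat x_2$, by Bennett's inequality, since $\operatorname{Var}(f_v)\le\hat\nu=g(\hat x_2)$;
- if $x=\hat x_1$, by Hoeffding's inequality, since $\psi(\hat x_1)\le2\varepsilon^2$.

By (6), $P_v\le\delta x/\rho\le\delta\,b(v)/\rho$. Summing over $v$ gives $\sum_vP_v\le\delta$. ∎
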